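\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Average persistent current in a many-channel ring:
an exact winding number formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average persistent current of a disordered ring with a large number of
channels is calculated to all orders in a local interaction $U$. It is a sum
over the closed paths of a classical random walk. The interaction only enters
the weight of a path, through the exact one- and two-particle Green functions
of a single site. The formula is proved for weak coupling at any positive
temperature, and for arbitrary $U$ when the hopping or the concentration of
interacting sites is small. The Hartree-Fock and Cooper ladder results are
approximations to it. It implies an exact relation between harmonics, and shows
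that a strong repulsion can make the average current diamagnetic.
\end{abstract}
\pacs{73.23.Ra, 71.10.Fd, 72.15.Rn}
\maketitle

A metallic ring threaded by a flux $\phi$ carries a current in equilibrium, and
the average of this current over many rings~\cite{Levy} is believed to come
mostly from the interaction between electrons. Ambegaokar and Eckern~\cite{AE}
and Schmid~\cite{Schmid} obtained it to first order in the interaction.
Montambaux~\cite{Montambaux} showed that this term is a time integral of the
return probability, each harmonic corresponding to one winding number. Higher
orders have been included by summing the Cooper ladder, which renormalizes the
coupling logarithmically~\cite{Eckern}. This was extended to ballistic
motion~\cite{Ullmo} and to pair breaking~\cite{Bary}, and is also the outcome
of the Gaussian approximation to the nonlinear sigma model~\cite{BK,Houzet}.
The current induced by magnetic impurities has been calculated without Kondo
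correlations~\cite{SE}. These works either select a class of diagrams or start
from an effective coupling. They leave open whether the relation to the return
probability survives when all the diagrams of a microscopic model are kept.

We show here that it does, in the limit of many channels, and we find the exact
weight of a path. The model is Wegner's $N$-orbital model~\cite{Wegner} with a
Hubbard interaction. At leading order in $N$ it is described by dynamical
mean-field theory~\cite{DK}, in which the flux does not appear. The current
comes from the next order. We first obtain it as a power series in the hopping,
by a sum over loops of the kind known for spin glasses~\cite{ALR}. We then prove
that the result holds beyond this expansion, in a domain which reaches the
diffusive regime.

Take a ring of $M\ge3$ grains $a$, each made of $N$ sites $x$, with
\begin{gather}
H=\sum_{x,y,\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}
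+U{\sum_x}'\,(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)
-\mu\sum_{x,\sigma}n_{x\sigma},\\
h_{xy}=J\sqrt{s_{ab}/N}\;\gamma_{xy}\,e^{i\theta_{ab}}
\qquad(x\in a,\ y\in b).\nonumber
\end{gather}
The $\gamma_{xy}=\gamma_{yx}$ are independent real Gaussian variables of mean
zero and variance one, and $\gamma_{xx}=0$. The nonzero $s_{ab}$ are
$s_{a,a\pm1}=s$ and $s_{aa}=1-2s$, with $0<s<1/2$. The phases
$\theta_{ab}=-\theta_{ba}$ add up to $2\pi\varphi$ around the ring, where
$\varphi=\phi/\phi_0$. The primed sum runs over $\lfloor pN\rfloor$ sites of
each grain. Thus $p=1$ is the Hubbard model, and small $p$ describes a metal
with Anderson impurities. The current is $I=T\partial_\phi\ln Z$, with $Z$ the
grand canonical partition function. A bar denotes the disorder average and
angular brackets the time-ordered thermal average. We set $\hbar=k_B=1$ and
$\beta=1/T$, and $\omega$ is a fermionic Matsubara frequency. The limit
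$N\to\infty$ is taken at fixed $M$ and $T>0$. The letters $C$ and $c$ stand for
positive constants independent of $N$.

The geometry will enter through the matrix $S_{ab}=s_{ab}e^{2i\theta_{ab}}$ and
the return probability of the classical walk, summed over starting points:
\begin{equation}\label{P}
P_n(\phi)=\Tr S^n=M\sum_{m=-\infty}^{\infty}q_n(mM)\cos(4\pi m\varphi).
\end{equation}
Here $q_n(d)$ is the probability of a displacement $d$ after $n$ steps on an
infinite chain, and $m$ is the winding number. The interaction will enter
through the on-site functions
\begin{equation}
G_x(1,2)=-\langle\psi_x(1)\bar\psi_x(2)\rangle,\qquad
K_x(12,34)=\tfrac12\langle\psi_x(1)\psi_x(2)\bar\psi_x(4)\bar\psi_x(3)\rangle,
\end{equation}
where a numerical label stands for an imaginary time and a spin. We regard them
as integral operators on functions of one and two labels.

We begin with the Taylor coefficients in $J$. The expansion of $\ln Z$ in the
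$h_{xy}$ contains only connected graphs~\cite{Metzner}, whose coefficients are
exact functions of $U$ and do not depend on $N$. By charge conservation, as
many hops enter a site as leave it. Consider a graph with $n_s$ sites, $n_b$
distinct bonds and $n_h$ hops. Its average vanishes unless every bond is used an
even number of times, so that $n_h\ge2n_b$. The sum over its positions is of
order $N^{n_s-n_h/2}$. A bond whose removal disconnects the graph is crossed
equally often in both directions. A tree therefore carries no phase, and a flux
dependent graph contains a loop, which gives $n_s\le n_b$. Such a graph is at
most of order one. It survives when $N\to\infty$ only if it has a single loop
and every bond is used exactly twice. The net number of hops is the same on all
bonds of the loop, and it must be nonzero. We are left with a loop run twice in
the same direction, to which trees are attached.

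The trees can be summed. A bond leading from $x$ to the root $y$ of a tree
enters only at order $h_{xy}h_{yx}$. Integrating out the tree multiplies $Z$ by
a factor independent of the rest of the graph, and gives the site $x$ the weight
$\exp[-\iint\bar\psi_x(1)\Delta(1,2)\psi_x(2)]$. Here $\Delta=|h_{xy}|^2G_y$,
with $G_y$ computed in the detached tree. Let $G_x[\Delta]$ and $K_x[\Delta]$ be
the Green functions of one site with this weight. Attaching $k$ branches
produces the $k$th derivative of these functionals at $\Delta=0$. The sum over
unordered sets of branches brings a factor $1/k!$, and the condition that all
sites be distinct can be dropped when $N\to\infty$. The sum over trees is thus
the Taylor series of the functionals, evaluated at
$\sum_y\overline{|h_{xy}|^2}\,G_y$. This recursion fixes each order in $J$ from
the lower ones. Since $\sum_bs_{ab}=1$, its solution is the same in all grains:
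\begin{equation}\label{dmft}
G_x=G_x[J^2G],\qquad K_x=K_x[J^2G],\qquad G=\{G_x\}.
\end{equation}
The braces denote the average over interacting and free sites, with weights $p$
and $1-p$. These are the dynamical mean-field equations. The same counting with
one site held fixed shows that only trees contribute to the averaged on-site
functions. Their Taylor series are therefore given by Eq.~(\ref{dmft}), for any
flux.

Now let the loop be $x_1,\dots,x_n$, with $n\ge3$, and let $z$ be the product of
its amplitudes $h_{x_jx_{j+1}}$. We have to average
$\exp(-\sum_jh_{x_jx_{j+1}}\int\bar\psi_{x_j}\psi_{x_{j+1}})$ over $n$
independent sites, each with its weight $\Delta$. Charge conservation allows
only powers of $z$. The first order is an ordinary fermion loop. At second order
each bond contributes
$\frac12\iint\bar\psi_{x_j}(2)\bar\psi_{x_j}(1)\psi_{x_{j+1}}(1)\psi_{x_{j+1}}(2)$
and each site contributes $2K_{x_j}$. Hence
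\begin{equation}\label{loop}
Z\propto1-z\Tr(G_{x_1}\cdots G_{x_n})+z^2\Tr(K_{x_1}\cdots K_{x_n})+\dots
\end{equation}
The coefficient of $z^2$ in $\ln Z$ is
$\Tr(K_{x_1}\cdots K_{x_n})-\frac12[\Tr(G_{x_1}\cdots G_{x_n})]^2$. Since
$\overline{h_{xy}^2}=J^2S_{ab}/N$ and an oriented loop has $n$ starting points,
the sum over loops gives
\begin{equation}\label{main}
\overline I=T\frac{\partial}{\partial\phi}\sum_{n\ge3}\frac{w_n}{n}P_n(\phi),
\qquad
w_n=J^{2n}\Bigl(\Tr K^n-\tfrac12\Tr Q^n\Bigr),
\end{equation}
with $K=\{K_x\}$ and $Q=\{G_x\otimes G_x\}$. For $p=1$ one has simply
$\Tr Q^n=(\Tr G^n)^2$. The eigenvalues of $S$ are
$S_l=1-2s+2s\cos[2\pi(l+2\varphi)/M]$, and in terms of them the series sums to
\begin{equation}\label{closed}
\overline I=T\frac{\partial}{\partial\phi}\sum_{l=1}^M
\Bigl[\tfrac12\ln{\det}_3(1-S_lJ^2Q)-\ln{\det}_3(1-S_lJ^2K)\Bigr].
\end{equation}
Here $\det_3(1-A)=\det[(1-A)e^{A+A^2/2}]$, which is an entire function of a
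Hilbert--Schmidt operator $A$~\cite{Simon}. Our kernels are bounded, and so are
of this type.

So far this is an identity between formal series. To state what we shall prove,
define
\begin{equation}
\Lambda=18\sqrt{pM}\,J,\qquad
\kappa=T\sum_\omega\min\Bigl(\frac1{|\omega|},\frac{\Lambda}{\omega^2}\Bigr).
\end{equation}
One has $\kappa\le\Lambda/4T$, and $\kappa\simeq\pi^{-1}\ln(\Lambda/T)$ at low
temperature.

\emph{Suppose that}
\begin{equation}\label{cond}
e^{\beta|U|}\Bigl[e^{\beta|U|(1+\sqrt\kappa)^4}-e^{\beta|U|}\Bigr]<\frac25 .
\end{equation}
\emph{Then, as $N\to\infty$, the averaged on-site functions converge to the
solution of Eq.~(\ref{dmft}) which continues the one at $J=0$, and the average
current converges to Eq.~(\ref{closed}).}

The condition is met in two situations. The first is
$|U|\le T/[4(1+\sqrt\kappa)^4]$, with any $J$, $p$ and $T$. The proof then
applies to complex $U$ as well, so that Eq.~(\ref{closed}) holds to every order
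in $U$ at any positive temperature. The second is arbitrary $U$ and $T$, with
$\sqrt p\,J$ small enough. It includes the Hubbard model at small hopping, and a
diffusive metal with dilute impurities of any strength. The series form
(\ref{main}) converges when the eigenvalues of $J^2K$ and $J^2Q$ lie inside the
unit circle, as they do for small $U$ or small $J$.

The proof consists in bounding the average current uniformly in $N$, for complex
$J$ near the real axis. The difficulty is that $\sum_y|h_{xy}|$ grows like
$\sqrt N$, so the usual cluster estimates are of no use. We need an estimate
which involves only operator norms. The following one is inspired by the
contraction method of Asano and Ruelle~\cite{Asano}, and by Barvinok's theorem
on sums of powers of principal minors~\cite{Barvinok}.

Attach a Hilbert space $E_x$ to each site. Let $\eta(u)$ be Grassmann generators,
linear in $u\in\oplus_xE_x$, and let $B$ be an antisymmetric bilinear form with
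$|B(u,u')|\le\|u\|\|u'\|$. The Gaussian average is
$\langle\eta(u_1)\cdots\eta(u_{2k})\rangle_B=\mathrm{Pf}\,B(u_i,u_j)$. By
Gram--Schmidt orthogonalization, any monomial is a monomial in orthonormal
vectors times a number of modulus at most $\prod_i\|u_i\|$. In particular this
product bounds the average. For a sum or integral $W$ of monomials with
coefficients $\alpha$, let $\|W\|$ be the infimum of
$\sum|\alpha|\prod_i\|u_i\|$ over the ways of writing it. This norm is
submultiplicative.

\emph{Let each $W_x$ be even and built on $E_x$, with $\|W_x-1\|\le\delta<1$.
Then $\mathcal Z=\langle\prod_xW_x\rangle_B$ is a product of one factor per site,
each within $\delta$ of unity and analytic in the $W_x$. Replacing one $W_x$ by
an even $X$ built on $E_x$ gives a number of modulus at most
$\|X\|\,|\mathcal Z|/(1-\delta)$.}

To see this, call a probe at $x$ an element
$\prod_{j=1}^k[1+\lambda\,\eta(e_{2j-1})\eta(e_{2j})]$, with $e_i$ orthonormal in
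$E_x$ and $|\lambda|<1$. If every site carries a probe, their product is
$\exp(\frac12\eta V\eta)$ for a finite antisymmetric matrix with $\|V\|<1$. The
square of its average is $\det(1-VB)\ne0$. Now order the sites. Assume that the
average is nonzero whenever the sites before $x$ carry their $W$ and all the
others carry probes. Fix the probes after $x$, and let $\ell(X)$ be the average
with $X$ placed at $x$. On a probe, $\ell$ is a polynomial in $\lambda$ of degree
at most $k$, without zeros in the unit disc. Its coefficient of $\lambda^k$ is
therefore no larger in modulus than its constant term:
\begin{equation}
|\ell(\eta(e_1)\cdots\eta(e_{2k}))|\le|\ell(1)|.
\end{equation}
By Gram--Schmidt, $|\ell(X)|\le\|X\|\,|\ell(1)|$ for every even $X$. Hence
$|\ell(W_x)/\ell(1)-1|\le\delta$, and the assumption passes to the next site.
With all probes equal to $1$, these ratios are the announced factors. The last
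assertion follows by putting $x$ last.

To apply this we need to control the one-body problem. Let
$g(i\omega)=1/(i\omega+\mu-J^2g)$ be the Green function of the semicircle law, and
write
\begin{equation}
(i\omega+\mu-h)^{-1}=g(i\omega)+D(i\omega).
\end{equation}
For real $J$, the eigenvalues of the resolvent lie on a circle of diameter
$1/|\omega|$ which encloses $g$. Thus $\|D\|\le1/|\omega|$. Comparison with
$1/(i\omega+\mu)$ also gives $\|D\|\le(\|h\|+2J)/\omega^2$. The average of $D$ is
diagonal, by the symmetry $c_x\to-c_x$, and tends to zero by the semicircle
law~\cite{Wegner}.

The block of $D$ on the interacting sites is smaller when $p$ is small. For unit
vectors $u,u'$, the number $u^\dagger Du'$ is a function of the $\gamma_{xy}$
with Lipschitz constant $L=\sqrt{2/N}\,J/\omega^2$. Gaussian concentration bounds
the probability of a deviation $\lambda$ by $2e^{-\lambda^2/2L^2}$, for its real
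and for its imaginary part. The norm of the block is at most twice the maximum
of $|u^\dagger Du'|$ over a $\frac14$-net of the unit sphere, and there are at
most $9^{4pMN}$ pairs $u,u'$ in this net~\cite{Vershynin}. Take
$\lambda=6\sqrt{pM}J/\omega^2$ and note that $4\ln9<9$. The norm of the block is
then below $17\sqrt{pM}J/\omega^2$, except with probability $e^{-cN}$. The same
argument gives $\|h\|\le17\sqrt MJ$ with similar probability.

Let $J_0$ satisfy Eq.~(\ref{cond}). From now on $\Lambda$ and $\kappa$ are taken
at $J_0$. Choose a small $r\le\pi T/2$, a large $\Omega$, and finitely many points
$J_k$ in $(0,J_0]$ such that the discs $18\sqrt M|J-J_k|<r$ cover $[0,J_0]$. Let
$\xi(\gamma)\in[0,1]$ be a Lipschitz cutoff. It equals one when the two bounds
just found hold for all $J_k$ and all $|\omega|\le\Omega$. It vanishes when one
of them fails with $17$ replaced by $18$. Its gradient is bounded, and
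$\xi\ne1$ has probability $O(e^{-cN})$.

Take a sample with $\xi\neq0$, and any matrix $h$, Hermitian or not, within
distance $r$ of its value at $J_k$. Keep $g$ at $J_k$. The resolvent identity
shows that $D$ changes by at most $2r/\omega^2$. On the interacting sites, put
\begin{equation}
d_x(\omega)=\frac{4r}{\omega^2}+
\begin{cases}\min(1/|\omega|,\Lambda/\omega^2),&|\omega|\le\Omega,\\
20\sqrt MJ_0/\omega^2,&|\omega|>\Omega,\end{cases}
\end{equation}
and on the free sites put $d_x(\omega)=A/\omega^2$. The interacting block of the
matrix $D_{xy}/\sqrt{d_xd_y}$ has norm at most $1-c$, uniformly in $\omega$. Its
other blocks tend to zero uniformly when $A\to\infty$. We fix $A$ so that the
whole matrix has norm at most one. For small $r$ and large $\Omega$, the sum
$T\sum_\omega d_x$ on an interacting site is as close to $\kappa$ as we wish. It
still satisfies Eq.~(\ref{cond}), and we continue to call it $\kappa$.

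Split the free field as $\psi=\zeta+\eta$, where the two parts are independent
and have Green functions $g$ and $D$. Let $E_x$ be the space of square summable
sequences indexed by frequency, spin, and the choice of $\eta$ or $\bar\eta$. The
fields $\eta_{x\sigma}(\tau)$ and $\bar\eta_{x\sigma}(\tau)$ are represented by the
vectors $\sqrt{Td_x(\omega)}\,e^{\mp i\omega\tau}$, of norm $\sqrt\kappa$ on an
interacting site. The form $B$ pairs the two kinds of components through
$-D_{xy}/\sqrt{d_xd_y}$, so it has norm at most one. The field $\zeta$ is
independent from site to site. Averaging over it gives
\begin{equation}
\frac{Z}{Z_{U=0}}=\Bigl\langle{\prod_x}'z_UW_x\Bigr\rangle_B,\qquad
z_UW_x=\Bigl\langle\exp\Bigl[-U\int_0^\beta d\tau\prod_\sigma
(\bar\psi_{x\sigma}\psi_{x\sigma}-\tfrac12)\Bigr]\Bigr\rangle_\zeta ,
\end{equation}
where $z_U$ is the value of the last average at $\eta=0$. On the free sites
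$W_x=1$. Note that $Z_{U=0}\ne0$, because $i\omega+\mu-h$ is invertible for all
$\omega$.

The field $\zeta_x$ is that of a free level coupled to a bath. Each
$\zeta$-average is thus a thermal average of time-ordered operators $c$,
$c^\dagger$ and $n-\frac12$. By H\"older's inequality for traces, its modulus is
at most one. At order $U^k$, the terms containing at least one $\eta$ then have
total norm at most $(\beta|U|)^k[(1+\sqrt\kappa)^{4k}-1]/k!$. The series converges
absolutely and
\begin{equation}\label{W}
\|W_x-1\|\le|z_U|^{-1}\Bigl[e^{\beta|U|(1+\sqrt\kappa)^4}-e^{\beta|U|}\Bigr]<\frac25 .
\end{equation}
For real $U$ we have used Eq.~(\ref{cond}) and $z_U\ge e^{-\beta|U|}$, which holds
because $z_U$ is a ratio of partition functions. For complex $U$ with
$\beta|U|(1+\sqrt\kappa)^4\le1/4$, we use instead $|z_U|\ge2-e^{1/4}$ and
$(e^{1/4}-1)/(2-e^{1/4})<2/5$.

It follows that $Z\ne0$. Inserting two or four fields at a site replaces $W_x$
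by an even element of bounded norm, so the on-site Green functions are bounded
uniformly in $N$ and in the times. We also obtain a bound on pair correlations.
Take two independent copies of the sample, and let the labels $1,2$ include the
copy. The weight of a site is now the product of two $W_x$, and lies within
$(7/5)^2-1=24/25$ of unity. On any set of sites $x$, add $\lambda$ times the weight
with $\bar\psi_x(2)\bar\psi_x(1)$ inserted. On any set of sites $y$, add $\lambda'$
times the weight with $\psi_y(1)\psi_y(2)$ inserted. For $|\lambda|,|\lambda'|\le c$
the estimate applies with $\delta=49/50$. Thus $\ln\mathcal Z$ is analytic in
$\lambda,\lambda'$ and bounded by $NM\ln50$. The average of a single pair vanishes
by charge conservation. Cauchy's inequality for
$\partial_\lambda\partial_{\lambda'}\ln\mathcal Z$ at the origin therefore gives
\begin{equation}\label{pair}
\Bigl|\sum_{x\ne y}\langle\bar\psi_x(2)\bar\psi_x(1)\psi_y(1)\psi_y(2)\rangle\Bigr|
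\le CN,
\end{equation}
with $x$ and $y$ in the chosen sets. In particular, a single term with one label
in each copy gives $|\langle\bar\psi_x\psi_y\rangle|^2\le CN$.

We can now bound the current. Put the whole phase $\theta=2\pi\varphi$ on the link
between two neighbouring grains $a$ and $b$, and write
$\partial_{xy}=\partial/\partial h_{xy}$. Then
$\partial_\theta=i\sum_{x\in a,y\in b}(h_{xy}\partial_{xy}-h_{yx}\partial_{yx})$.
When we integrate by parts over $\gamma_{xy}$, the mixed derivatives cancel:
\begin{equation}\label{ibp}
\overline{\xi\,\partial_\theta\ln Z}=\frac{iJ^2s}{N}\sum_{x\in a,\,y\in b}
\overline{\xi\,\bigl(e^{2i\theta}\partial_{xy}^2-e^{-2i\theta}\partial_{yx}^2\bigr)\ln Z}
+O(e^{-cN}).
\end{equation}
The remainder comes from the derivative of $\xi$, which multiplies a quantity of
polynomial size in $N$. Moreover
$\partial^2_{xy}\ln Z=\langle(\int\bar\psi_x\psi_y)^2\rangle-\langle\int\bar\psi_x\psi_y\rangle^2$.
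The first term is an integral of the correlation in Eq.~(\ref{pair}) with both
labels in the same copy. The second is the same integral with one label in each
copy. Hence $|\overline{\xi I}|\le C$.

The functions $\overline{\xi I}$ are thus analytic in $J$ and uniformly bounded on
a connected neighbourhood of $[0,J_0]$. Their Taylor coefficients at $J=0$ are
averages of polynomials in $\gamma$, on which the cutoff has an exponentially small
effect. These coefficients converge to those of Eq.~(\ref{main}). By Vitali's
theorem, the functions converge in the whole neighbourhood to an analytic limit.
The same argument applies to the on-site functions, whose limits are bounded
kernels analytic in $J$. Equations (\ref{dmft}) and (\ref{closed}) hold near
$J=0$. Both sides of each are meromorphic in $J$, since $G_x[\Delta]$ and
$K_x[\Delta]$ are ratios of entire functions of $\Delta$. They therefore hold up
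to $J_0$, and any apparent pole is removable.

It remains to remove $\xi$. For real $J$ and $U$ the on-site functions are bounded
by one and $|I|\le C\sum|h_{xy}|$, so the error is exponentially small. Each Taylor
coefficient of $I$ in $U$ obeys the same bound up to a power of $N$, which gives
the statement to every order in $U$. This completes the proof. The ring geometry
was not essential: $s_{ab}$ can be any symmetric matrix with nonnegative entries
and rows of sum one, so that the result applies to arbitrary networks.

Let us turn to the consequences. The current has a finite limit when $N\to\infty$,
so no order in $U$ is enhanced by the number of channels. Inserting
Eq.~(\ref{P}) in Eq.~(\ref{main}) gives
$\overline I=\sum_{m\ge1}I_m\sin(4\pi m\varphi)$, with
\begin{equation}\label{Im}
I_m=-\frac{8\pi T}{\phi_0}\,mM\sum_n\frac{w_n}{n}\,q_n(mM).
\end{equation}
The weights $w_n$ do not depend on $M$. Therefore
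\begin{equation}\label{rel}
I_m(M)=I_1(mM):
\end{equation}
the $m$th harmonic equals the first harmonic of a ring $m$ times longer, at the
same temperature. By continuation in $J$, this is exact whenever the longer ring
satisfies Eq.~(\ref{cond}).

To recover the earlier results, write $K$ as the antisymmetrized $Q$ plus a
connected part $K_c$. The operator $Q$ is diagonal in the two frequencies, and
\begin{equation}\label{lin}
w_n=-J^{2n}\sum_\omega Q(\omega,\omega)^n+nJ^{2n}\Tr(Q^{n-1}K_c)+O(K_c^2).
\end{equation}
Take $p=1$. At first order, $K_c=-K_0\Gamma K_0$, where $K_0$ is the
antisymmetrized $g\otimes g$ and $\Gamma=U\int d\tau\,|\tau\rangle\langle\tau|$,
with $|\tau\rangle$ the singlet pair at time $\tau$. The second term of
Eq.~(\ref{lin}) is then $-nUTJ^{2n}(\sum_\omega g^{n+1})^2$. It is paramagnetic for
a repulsion.

The diffusive regime corresponds to $M\gg1$, $T\ll J$ and $\mu=2J\cos k$ inside
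the band. There $Jg\simeq\exp(-ik\,\mathrm{sgn}\,\omega-|\omega|/v)$, with
$v=2J\sin k$. Pairs of frequencies of the same sign give terms which oscillate with
$n$, and whose sum is exponentially small in $M$. The first term of
Eq.~(\ref{lin}) is of this kind. Frequencies of opposite signs give, with $t=n/v$
and $P(t,\phi)=P_n(\phi)$,
\begin{equation}\label{HF}
\overline I=-\frac{U\rho_0}{\pi}\frac{\partial}{\partial\phi}
\int_0^\infty\Bigl(\frac{\pi T}{\sinh\pi Tt}\Bigr)^2P(t,\phi)\,dt ,
\end{equation}
where $\rho_0=v/2\pi J^2$ is the density of states per site and spin. This is the
formula of Ref.~\cite{Montambaux}, with both signs of the winding number counted
in $P$. With the Thouless energy $E_c=sv/M^2$, it gives
$I_m=16U\rho_0E_c/(\phi_0m^2)$ at low temperature~\cite{AE,Schmid}.

The Cooper ladder is the approximation $K=K_0(1+\Gamma K_0)^{-1}$, $G=g$. The
determinant in Eq.~(\ref{closed}) then factorizes, and the interaction contributes
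\begin{equation}
-T\frac{\partial}{\partial\phi}\sum_{l,\nu}
\ln\Bigl[1+UT\sum_\omega\frac{gg'}{1-S_lJ^2gg'}\Bigr],\qquad g'=g(i\nu-i\omega),
\end{equation}
where $\nu$ is a bosonic frequency. This is the result of Ref.~\cite{Eckern}. It
ceases to be exact at order $U^2$. Apart from self-energy terms, it omits the
particle-hole bubbles of $K_c$, which add to $w_n$ the term
\begin{equation}
-nU^2TJ^{2n}\sum_{\omega,\omega'}[g(i\omega)g(i\omega')]^{n+1}
\,[2\chi(\omega-\omega')-\chi(0)],
\end{equation}
with $\chi(\nu)=-T\sum_\omega g(i\omega)g(i\omega+i\nu)$. This term is not suppressed
in the diffusive regime. It multiplies Eq.~(\ref{HF}) by $1+U\chi(0)$, which is
$1+\frac43U\rho_0$ at the band centre. A correction of the same origin is known for
the superconducting transition temperature~\cite{GMB}.

The formula also applies where no expansion in $U$ is useful. At first order in
$p$, the second term of Eq.~(\ref{lin}) has $Q=g\otimes g$, and $K_c$ is $p$ times
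the connected function of a single Anderson impurity with $\Delta=J^2g$. This
expresses the current induced by the impurities through their exact vertex, on
both sides of the Kondo temperature.

A fully explicit example is the half-filled ring, $p=1$ and $\mu=0$, at leading
order in $J$. Then $I_1=-8\pi Ts^Mw_M/\phi_0$, where $w_M$ is computed with
isolated sites. For $U\gg T$ the sites of a loop are singly occupied, and
degenerate perturbation theory gives a spin Hamiltonian $zH_1+z^2H_2+\dots$. The
coefficient of $z^2$ in $\ln Z$ is
$\frac12\beta^2(\langle H_1^2\rangle-\langle H_1\rangle^2)+O(\beta)$, the average
being over free spins. As in the first-order term of Eq.~(\ref{loop}),
\begin{equation}
H_1=\int\frac{d\omega}{2\pi}\,\mathrm{tr}\,(\hat G_1\cdots\hat G_n),\qquad
\hat G_j=\frac{\frac12U\,\bm\sigma_j\cdot\bm\sigma-i\omega}{\omega^2+U^2/4}.
\end{equation}
Here $\bm\sigma_j$ are the Pauli matrices of the spin on site $j$, and the trace
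is over the spin $\bm\sigma$ of the circulating electron. Averaging
$\hat G_j(i\omega)\otimes\hat G_j(i\omega')$ over $\bm\sigma_j$ gives the numerator
$-\omega\omega'+U^2\bm\sigma\cdot\bm\sigma'/4$. The scalar product is $-3$ in the
singlet and $1$ in the three triplet states. Expanding the $n$th power, we find
\begin{equation}
w_n\simeq\frac{U^2}{8T^2}\Bigl(\frac{2J}{U}\Bigr)^{2n}
\sum_{k}\binom nk\bigl[3+(-3)^k\bigr]
\Bigl[\int_{-\infty}^{\infty}\frac{dx}{2\pi}\frac{x^{n-k}}{(1+x^2)^n}\Bigr]^2,
\end{equation}
where $2\le k\le n$ and $n-k$ is even. Every term has the sign $(-1)^n$. For free
electrons $w_n=-(-1)^n\sum_\omega(J/\omega)^{2n}$, which has the opposite sign. A
strong repulsion thus reverses the average current, which then follows a Curie law
$I_1\propto1/T$. For even $M$ it is diamagnetic, although the interaction is purely
repulsive.

The same method gives the fluctuations. In the joint cumulant of $k\ge2$ currents,
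each current is represented by a graph with a net circulation. The union of the $k$
graphs must be connected and use every bond an even number of times. As before, it
survives only if it has a single loop and every bond is used exactly twice. Each of
the $k$ graphs goes around this loop, so $k=2$. The two graphs run once around it,
in the same or in opposite directions, each with its own trees. Each gives the
first-order term of Eq.~(\ref{loop}). The current is therefore Gaussian in the
limit, with
\begin{equation}\label{var}
\overline{\delta I(\phi)\,\delta I(\phi')}
=T^2\frac{\partial^2}{\partial\phi\,\partial\phi'}
\sum_{n\ge3}\frac{J^{2n}\Tr Q^n}{n}
\Bigl[P_n\Bigl(\frac{\phi-\phi'}2\Bigr)+P_n\Bigl(\frac{\phi+\phi'}2\Bigr)\Bigr],
\end{equation}
the series being summed as in Eq.~(\ref{closed}).

To continue this in $J$ under condition (\ref{cond}), we need uniform bounds on the
central moments of $\xi I$. These are bounded by the corresponding moments of its
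gradient in $\gamma$, by the Gaussian Poincar\'e inequality~\cite{Pisier}. The
squared gradient of $\ln Z$ is at most
$(C/N)\sum_{x\ne y}\int|\langle\bar\psi_x\psi_y\rangle|^2$. This is bounded by
Eq.~(\ref{pair}), whose proof allows the second copy to have complex conjugate
parameters. The bound holds for slightly complex flux, so by Cauchy's formula the
gradient of $I$ is bounded too. The cutoff contributes exponentially small terms,
and Vitali's theorem applies again. A Gaussian law was found by Houzet~\cite{Houzet}
in the ladder approximation, with the variance of free electrons.
Equation~(\ref{var}) gives the variance to all orders in $U$.

To conclude, the average current of a many-channel ring remains a linear functional
of the classical return probability when all orders in the interaction are kept.
The Hartree-Fock weight is replaced by $\Tr K^n-\frac12\Tr Q^n$, which is fixed by a
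single-site problem and is the same for every geometry and winding number. The
result concerns local interactions at fixed chemical potential. For $p=1$ and
$T\ll U\sim J$ we have established it only order by order in $U$.
Condition~(\ref{cond}) is sufficient but is not expected to be necessary, and we
have not determined how far the formula extends towards the superconducting or Mott
transitions.

\end{document}
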